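\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mq}{\mathbb{Q}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A Calabi-Yau threefold without a mirror]{A Calabi-Yau threefold with a large complex structure limit and without a mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mirror symmetry predicts that a Calabi-Yau threefold with a large complex structure limit has a mirror, so that the logarithmic Frobenius manifold of the limit is a quantum cohomology. We give a counterexample. It is smooth, projective and simply connected, with $h^{1,1}=11$ and $h^{2,1}=1$. At each of its large complex structure limits the Yukawa coupling has an irrational coefficient, however the canonical coordinate is normalized. A torsion B-field does not restore the prediction if the mirror is to have the expected Hodge numbers and real structure.
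\end{abstract}

\maketitle

\section*{Introduction}

\noindent Reichelt \cite{Re} constructs Frobenius manifolds with logarithmic poles from two sources: quantum cohomology, and suitable degenerations of polarized Hodge structures. For Calabi-Yau threefolds, mirror symmetry says that the two sources produce the same objects.

Some hypothesis is needed for this. Rigid threefolds do not degenerate at all, and Rohde \cite{Ro} found families without maximally unipotent monodromy. The expectation since the work of Morrison \cite{Mo} (see also \cite{De}, \cite{CK}) has been that a Calabi-Yau threefold has a mirror as soon as it has a large complex structure limit. In this paper we show that this is false.

\medskip
\noindent We construct a simply connected smooth projective Calabi-Yau threefold $Y$ with $h^{1,1}=11$ and $h^{2,1}=1$ which has large complex structure limits. At \emph{every} such limit its normalized Yukawa coupling is, up to a rescaling of $q$,
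\begin{equation}\label{eq:K}
1+(29-25\eta)\,q+(6425\eta-2954)\,q^2+\ldots,\qquad \eta=\frac{\sqrt5-1}{2}
\end{equation}
(theorem \ref{T:main}). No rescaling makes both displayed coefficients rational. Gromov-Witten invariants are rational, so $Y$ has no mirror, not even a symplectic one. Its logarithmic Frobenius manifolds are therefore not of quantum cohomology origin (corollary \ref{C:frob}). Moreover $Y$ and its Galois conjugate lie in different moduli spaces (corollary \ref{C:gal}).

\medskip
\noindent If $H_2(X,\mz)$ has torsion, the K\"ahler moduli space of $X$ has further components, on which the Gromov-Witten invariants are weighted with roots of unity \cite{AM}. Irrationality does not rule these out. We rule them out for the full form of the conjecture, which also prescribes the Hodge numbers of $X$ and the real structure \cite{COGP}, \cite{Ir}, \cite{KKP}: the degree of $X$ would lie strictly between $5$ and $5.07$. We do not exclude a twisted Gromov-Witten series which matches \eqref{eq:K} while violating these other conditions. Nor do we exclude singular or noncommutative mirrors in the sense of \cite{KKSS}. Our result shows that some such enlargement of the A-side cannot be avoided.

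\medskip
\noindent The closest earlier work is that of Schimannek \cite{Sc}. In moduli spaces related to $\Gamma_1(5)$ he found boundary points with irrational expansions and interpreted them by noncommutative resolutions. These moduli spaces also contain an ordinary large radius limit, so the threefolds in question do have mirrors. His examples suggested the use of $\Gamma_1(5)$ here. The new point is a smooth projective threefold for which no boundary point is rational.

Our construction starts from Schoen's fibre products \cite{Sch}. We match a fibre of the modular elliptic surface over a rational cusp and one over an irrational cusp. The second matching creates a node which has no projective small resolution. We therefore divide by a translation of order five whose only fixed point is this node. The quotient singularity is a hyperconifold in the sense of Davies \cite{Da}, and it does have a projective crepant resolution. Free quotients of fibre products were studied in \cite{BD}. The periods are Hadamard products, as for many equations in \cite{AESZ}, and we compute them by Mellin transforms in the spirit of \cite{BV}.

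\section{Large complex structure limits and quantum cohomology}

In this section we recall two invariants of a large complex structure limit, the Yukawa coupling and a real constant. We then define mirrors (def.\ \ref{D:mirror}) and state the main theorem.

\subsection{Definitions}
A Calabi-Yau threefold is a smooth projective threefold over $\mc$ with trivial canonical bundle and $b_1=0$. Let $Y$ be one with $h^{2,1}(Y)=1$, and let $L$ be an ample line bundle on $Y$. Denote by $M$ the connected component of the coarse moduli space of polarized manifolds which contains $(Y,L)$. It is quasi-projective \cite{Vi}. Deformations are unobstructed and $h^{2,0}=0$, so $M$ is locally the quotient of a disc by a finite group. Hence $M$ is a smooth irreducible curve. Let $\overline M$ be its smooth compactification.

Near $p\in\overline M\setminus M$ there is, after a finite base change, a family over the punctured disc with unipotent monodromy $e^N$ on $H^3$.

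\begin{definition}
The point $p$ is a large complex structure limit of $Y$ if $N^3\neq0$.
\end{definition}

At such a point the periods have the following normal form (\cite{De}, \cite[ch.~5]{CK}). There are a local coordinate $q$ of $\overline M$ at $p$ and a normalization of the holomorphic $3$-form such that the four coefficients of
\begin{equation}\label{eq:J}
J(q,\ep)=q^{\ep}\bigl(1+G_2(q)\ep^2+G_3(q)\ep^3\bigr)\mod \ep^4
\end{equation}
form a basis of the complex span of the periods. Here $G_2,G_3$ are holomorphic and vanish at $0$. The canonical coordinate $q$ is unique up to a constant factor, and it determines $J$. The normalized Yukawa coupling is
\[
K_p(q):=1+\Bigl(q\frac{d}{dq}\Bigr)^2G_2(q).
\]

The period over a real cycle which is not annihilated by $N^3$ has the form
\begin{equation}\label{eq:real}
C\cdot\Res_{\ep=0}\ \ep^{-4}\exp(b_1\ep+b_2\ep^2+b_3\ep^3)\,J(q,\ep),\qquad C\ne0.
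\end{equation}
Such a cycle generates the real homology under $N$. So another choice multiplies the expression under the residue by a real polynomial in $2\pi i\ep$ with nonzero constant term. This changes $b_3$ by an imaginary number. A rescaling of $q$ only changes $b_1$. Therefore
\[
\xi_p:=\re b_3
\]
depends only on $p$.

\subsection{The A-model}
Let $X$ be a Calabi-Yau threefold with $b_2=1$, or more generally a closed symplectic $6$-manifold with $b_2=1$ and rationally trivial $c_1$. Let $H$ be the positive generator of $H^2(X,\mz)$ modulo torsion and $\kappa:=\int_XH^3\in\mz_{>0}$. Let $N_a\in\mq$ be the genus zero Gromov-Witten invariant of the class $a\in H_2(X,\mz)$. For a B-field, that is, a character $b:H_2(X,\mz)\to\mc^*$, put
\[
K_{X,b}(q):=1+\frac1\kappa\sum_{a\neq0}b(a)\,N_a\,(H\cdot a)^3\,q^{H\cdot a},
\qquad K_X:=K_{X,1}\in\mq[[q]].
\]
If $b$ is trivial on the torsion subgroup, then $K_{X,b}$ is a rescaling of $K_X$.

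The real structure of the A-model is given by the Gamma class \cite{Ir}, \cite{KKP}. For a Calabi-Yau threefold this means that the real periods are the real linear combinations of
\[
\int_X(2\pi iH)^j\bigl(1+\zeta(3)c_3(X)\bigr)J(q,H),\qquad 0\le j\le3 .
\]
Its constant $\xi$ is thus $\zeta(3)\chi(X)/\kappa$. This is the $\zeta(3)$-term in the prepotential of \cite{COGP}. Its sign will play no role.

\begin{definition}\label{D:mirror}
Let $p$ be a large complex structure limit of $Y$.

(a) A manifold $X$ as above is a mirror of $Y$ at $p$ if $K_p(cq)=K_X(q)$ for some $c\in\mc^*$.

(b) A Calabi-Yau threefold $X$ with an arbitrary B-field $b$ is a twisted mirror of $Y$ at $p$ if $K_p(cq)=K_{X,b}(q)$ for some $c\in\mc^*$ and
\[
h^{1,1}(X)=h^{2,1}(Y),\qquad h^{2,1}(X)=h^{1,1}(Y),\qquad \xi_p=\zeta(3)\frac{\chi(X)}{\kappa}.
\]
\end{definition}

\subsection{The main theorem}

\begin{theorem}\label{T:main}
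There is a simply connected Calabi-Yau threefold $Y$ with $h^{1,1}(Y)=11$ and $h^{2,1}(Y)=1$ such that the following holds for every polarization.
\begin{enumerate}
\item $Y$ has a large complex structure limit.
\item At every large complex structure limit $p$ the series $K_p$ is given by \eqref{eq:K} for a suitable canonical coordinate, and
\[
-4\,\zeta(3)<\xi_p<-3.95\,\zeta(3).
\]
\item $Y$ has neither a mirror nor a twisted mirror at any large complex structure limit.
\end{enumerate}
\end{theorem}

\noindent The proof has three parts.

\smallskip
\noindent\textbf{(A)} In section \ref{S:constr} we construct a family $Y_\rho$ over an open subset of $\pp^1$ and compute its Hodge numbers.

\noindent\textbf{(B)} In sections \ref{S:mellin} and \ref{S:periods} we expand the period over one explicit $3$-sphere at $\rho=\infty$. It determines all other periods and the real structure.

\noindent\textbf{(C)} In section \ref{S:proof} we show that this accounts for all large complex structure limits, and we compare with the A-model.

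\section{Construction of the threefolds}\label{S:constr}

We first collect the properties of one elliptic surface. The threefolds are then obtained from its fibre square (prop.\ \ref{P:family}).

\subsection{The elliptic surface}
Let $\eta=(\sqrt5-1)/2$, so that $\eta^2=1-\eta$, and put
\[
e:=\eta^5=5\eta-3=0.090\ldots,\qquad \beta:=e+e^{-1}=5\sqrt5 .
\]
The function
\[
W=\frac{(1+x)(1+y)(1+x+y)}{xy}
\]
defines a pencil of plane cubics, hence a rational elliptic surface $S\to\pp^1$. It is the modular surface of $\Gamma_1(5)$ \cite{Be}. The members $W=0$ and $W=\infty$ are triangles with two base points among their vertices, and they give fibres of type $I_5$. The remaining critical points satisfy $x=y$, $x^2=x+1$ and $W=x^5$. They give fibres of type $I_1$ over $W=-e$ and $W=e^{-1}$. We use the coordinate
\[
v:=W+e .
\]
So the fibres over $v=\infty,e$ are of type $I_5$, and those over $v=0,\beta$ are of type $I_1$.

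The Mordell-Weil group is $\mz/5$. Let $\tau$ be the translation by a generator. It acts freely on the smooth fibres. Suppose that the generator meets the components numbered $i$ and $j$ of the two $I_5$ fibres. The height formula gives $i(5-i)+j(5-j)=10$, so $i,j\ne0$. Hence $\tau$ permutes the components of each $I_5$ fibre cyclically. On the smooth part $\mc^*$ of an $I_1$ fibre it is multiplication by a primitive fifth root of unity $\zeta_5$. It fixes the node, and in suitable local coordinates at the node over $v=0$ we have
\begin{equation}\label{eq:local}
v=x_1y_1,\qquad \tau(x_1,y_1)=(\zeta_5x_1,\zeta_5^{-1}y_1).
\end{equation}

Let $\omega$ be the relative $1$-form with $dv\wedge\omega=\frac{dx\wedge dy}{xy}$. It generates the Hodge bundle over $\mc$ and has a simple zero at $\infty$. The constant terms of the powers of $W$ are Ap\'ery's numbers $1,3,19,\ldots$, and the periods of $\omega$ over the fibre $W=w$ satisfy Ap\'ery's equation \cite{Beu}
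\[
\bigl(w(w^2-11w-1)f'\bigr)'+(w-3)f=0 .
\]
In the coordinate $v$ this reads
\[
\mcl f:=\bigl(v(v^2-Av+B)f'\bigr)'+(v-\lambda)f=0
\]
with
\begin{equation}\label{eq:ABl}
A=e+\beta=2+15\eta,\qquad B=e\beta=35-55\eta,\qquad\lambda=3+e=5\eta .
\end{equation}
The exponents at $0,e,\beta$ are $(0,0)$. So at each of these points the holomorphic solution is unique up to a factor. We have
\begin{equation}\label{eq:mono}
\mcl v^\nu=(\nu+1)^2v^{\nu+1}-\bigl(A\nu(\nu+1)+\lambda\bigr)v^\nu+B\nu^2v^{\nu-1}.
\end{equation}
Comparing \eqref{eq:mono} for $\nu$ and $-\nu-1$ shows that $\mcl$ commutes with
\begin{equation}\label{eq:inv}
f(v)\longmapsto v^{-1}f(B/v).
\end{equation}

\subsection{Quotients of fibre products}
For $\rho\in\mc^*$ put
\[
Z_\rho:=\{(p_1,p_2)\in S\times S\mid v(p_1)=\rho\,v(p_2)\},
\]
fibred over $\pp^1$ by $v=v(p_1)$. Its singular points are the pairs of nodes of fibres, and they are ordinary double points. The form
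\[
\Omega:=dv\wedge\omega_1\wedge\omega_2
\]
generates the dualizing sheaf, because the zeros of $\omega_1$ and $\omega_2$ at $\infty$ cancel the double pole of $dv$. It is invariant under the group $G\simeq\mz/5$ generated by $(\tau,\tau)$.

Let $U:=\mc^*\setminus\{1,e/\beta,\beta/e\}$. For $\rho\in U$ the two factors have common singular fibres only over $\infty$ and $0$. So $Z_\rho$ has $25$ nodes over $\infty$ and one node $o$ over $0$. The point $o$ is the only fixed point of $G$.

\begin{proposition}\label{P:family}
There is a smooth projective family $(Y_\rho)_{\rho\in U}$ in which $Y_\rho$ is a crepant resolution of $Z_\rho/G$.
\end{proposition}

\begin{proof}
\textbf{The fibre over $\infty$.} Let $C_i$, $i\in\mz/5$, be the components of the $I_5$ fibre in cyclic order. Let $h:\mz/5\to\mz$ take the values $0,1,4,4,1$. The effective Weil divisor
\[
D:=\sum_{i,j}h(i-j)\,C_i\times C_j
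\]
is $G$-invariant. The local class group of a node is $\mz$, and the four components through it have the classes $1,-1,-1,1$. So the local class of $D$ is $\pm(2h(k)-h(k+1)-h(k-1))$ for some $k$. This is $\pm2$ or $\pm3$.

In suitable coordinates $x_1y_1=x_2y_2$ the ideal of $D$ is therefore the product of a principal ideal and a positive power of $(x_1,x_2)$. Its blow-up $\widehat Z_\rho\to Z_\rho$ is a projective $G$-equivariant small resolution of the $25$ nodes. The group acts freely on $\widehat Z_\rho\setminus\{o\}$.

\smallskip
\noindent\textbf{The fibre over $0$.} By \eqref{eq:local} the germ at $o$ is $x_1y_1=\rho x_2y_2$. It is toric with torus coordinates $(x_1,x_2,v)$, and its cone is the cone over $[0,1]^2\times\{1\}$. Dividing by $G$ enlarges the lattice by $\frac15(1,1,0)$. The new lattice points of the square are the four interior points $\frac k5(1,1)$, $1\le k\le4$.

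Star subdivision at these points, one after the other, cuts the square into $10$ triangles without further lattice points. This gives a crepant resolution. It is projective, since star subdivisions are, and the first of them already removes the non-simplicial cone. So it carries a relatively ample divisor supported on the four exceptional surfaces. It is thus the blow-up of an ideal cosupported at the singular point. Such an ideal is algebraic, and we let $Y_\rho$ be its blow-up on $\widehat Z_\rho/G$.

Both ideals are described by data which do not depend on $\rho$, and the family of germs at the nodes is locally trivial. So the construction works over $U$.
\end{proof}

\subsection{Hodge numbers}

\begin{proposition}\label{P:hodge}
For $\rho\in U$ the variety $Y_\rho$ is a simply connected Calabi-Yau threefold with $h^{1,1}=11$ and $h^{2,1}=1$. The monodromy on $H^2(Y_\rho,\mz)$ is trivial.
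\end{proposition}

\begin{proof}
The form $\Omega$ trivializes the canonical bundle.

Since $Z_\rho$ is normal, $\pi_1(Z_\rho)$ is a quotient of the fundamental group of the union of the smooth fibres. It is thus generated by loops in the zero section and in the two factors of a smooth fibre. These loops lie in the two copies of $S$ cut out by the zero sections, and $S$ is simply connected. So $\pi_1(Z_\rho)=1$. A generator of $G$ has a fixed point, hence $\pi_1(Z_\rho/G)=1$ by \cite{Ar}. The map $Y_\rho\to Z_\rho/G$ replaces finitely many cones by simply connected toric neighbourhoods. By van Kampen's theorem $\pi_1(Y_\rho)=1$. In particular $h^{1,0}=h^{2,0}=0$, and $H^2(Y_\rho,\mz)=\Pic(Y_\rho)$ is torsion free.

The generic fibre of $Y_\rho\to\pp^1$ is isogenous to a product of two elliptic curves over $\mc(v)$. They have finite Mordell-Weil groups. They are not isogenous to each other, because their places of bad reduction differ. So the Picard group of the generic fibre has rank $2$.

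The fibre over $\infty$ has $25/5=5$ components, and the fibre over $0$ has $1+4=5$. All other fibres are irreducible, because $\tau$ is transitive on the components of an $I_5$ fibre. The vertical divisors therefore span a group of rank $1+4+4$, and $h^{1,1}=11$. The vertical divisors and the images of the two copies of $S$ are defined over all of $U$ and span $\Pic(Y_\rho)\otimes\mq$. So the monodromy is trivial.

Only the fibres over $\infty$ and $0$ contribute to the Euler number. The first contributes $(25+25)/5=10$. The second contributes the number of triangles, which is $10$, since the complement of $o$ in $I_1\times I_1$ has Euler number zero. Hence $\chi(Y_\rho)=20$ and $h^{2,1}=1$.
\end{proof}

\section{Asymptotics of the periods}

In this section we compute the periods of $Y_\rho$ near $\rho=\infty$ (prop.\ \ref{P:periods}) and deduce theorem \ref{T:main}.

\subsection{A Mellin transform}\label{S:mellin}
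On $\mr_{>0}^2$ the function $W+e$ is proper and strictly convex in logarithmic coordinates, and its minimum is $\beta$. For $v>\beta$ let $\psi(v)>0$ be the integral of $\omega$ over the level curve $W+e=v$ in $\mr_{>0}^2$. This curve is the vanishing cycle at $\beta$. So $\mcl\psi=0$, and $\psi$ is holomorphic at $\beta$. For $\re\nu<0$ put
\[
\gamma(\nu):=\int_\beta^\infty\psi(v)v^\nu\,dv=\int_{\mr_{>0}^2}(W+e)^\nu\,\frac{dx\,dy}{xy}.
\]
The operator $\mcl$ is formally self-adjoint, and its leading coefficient vanishes at $\beta$. Hence $\int_\beta^\infty\psi\,\mcl(v^{\nu-1})\,dv=0$ for $\re\nu\ll0$. By \eqref{eq:mono} this means
\begin{equation}\label{eq:rec}
\nu^2\gamma(\nu)=\bigl(A\nu(\nu-1)+\lambda\bigr)\gamma(\nu-1)-B(\nu-1)^2\gamma(\nu-2).
\end{equation}
So $\gamma$ extends meromorphically to $\mc$, with poles only in $\mz_{\ge0}$.

\begin{lemma}\label{L:gamma}
There is a real number $\delta$ with $0<\delta<0.15$ such that
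\[
\gamma(\ep)=\frac5{\ep^2}\Bigl(1-\tfrac75\zeta(2)\ep^2-\bigl(2\zeta(3)-\tfrac15\delta\bigr)\ep^3+O(\ep^4)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\gamma_0$ be defined like $\gamma$, with $W$ in place of $W+e$. The integral for $\gamma-\gamma_0$ converges for $\re\nu<1$. It vanishes at $\nu=0$, with derivative
\[
\delta:=\int_{\mr_{>0}^2}\log\Bigl(1+\frac eW\Bigr)\frac{dx\,dy}{xy}.
\]
The substitution $u_1=x/(1+x)$, $u_2=y/(1+y)$ gives, for $t>0$,
\[
\gamma_0(-t)=\int_{[0,1]^2}\frac{\bigl(u_1(1-u_1)u_2(1-u_2)\bigr)^{t-1}}{(1-u_1u_2)^t}\,du_1du_2 .
\]
In particular $\gamma_0(-1)=\zeta(2)$, and $0<\delta<e\,\zeta(2)<0.15$.

It remains to expand $\gamma_0$. Its coefficients are the Frobenius constants of Ap\'ery's equation, cf.\ \cite{BV}; we include a short computation. Expanding $(1-u_1u_2)^{-t}$ gives
\[
\gamma_0(-t)=\Bigl(\frac{\Gamma(t)^2}{\Gamma(2t)}\Bigr)^2F(t),\qquad
F(t)=\sum_{k\ge0}\frac{(t)_k^3}{k!\,(2t)_k^2}=1+\frac34\sum_{k\ge1}T_kR_k,
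\]
where
\[
T_k=\frac{(t)_k^2}{k!\,(3t)_k},\qquad R_k=\prod_{j=1}^{k-1}\Bigl(1-\frac{t^2}{(j+2t)^2}\Bigr).
\]
The limit of the $R_k$ is
\[
R=\frac{\Gamma(1+2t)^2}{\Gamma(1+t)\Gamma(1+3t)}=1-\zeta(2)t^2+4\zeta(3)t^3+O(t^4),
\]
and Gauss' summation formula gives $1+\sum_{k\ge1}T_k=4/(3R)$. For $0<t\le1$ we have $0\le T_k\le t/(3k)$ and $0\le R_k-R\le t^2\sum_{j\ge k}j^{-2}$. For fixed $k$ both upper bounds are asymptotically exact as $t\to0$. Dominated convergence and Euler's identity $\sum_{j\ge k\ge1}k^{-1}j^{-2}=2\zeta(3)$ yield
\[
\sum_{k\ge1}T_k(R_k-R)=\tfrac23\zeta(3)t^3+o(t^3).
\]
Therefore
\[
F(t)=2-\tfrac34R+\tfrac12\zeta(3)t^3+o(t^3)=\tfrac54\bigl(1+\tfrac35\zeta(2)t^2-2\zeta(3)t^3+o(t^3)\bigr).
\]
The other factor is $4t^{-2}\bigl(1-2\zeta(2)t^2+4\zeta(3)t^3+O(t^4)\bigr)$. So
\[
\gamma_0(-t)=5t^{-2}\bigl(1-\tfrac75\zeta(2)t^2+2\zeta(3)t^3+o(t^3)\bigr).
\]
Since $\gamma$ is meromorphic, the lemma follows.
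\end{proof}

Define rational functions $a_n(\ep)$ by $a_{-1}=0$, $a_0=1$ and, for $n\ge1$,
\begin{equation}\label{eq:an}
(n+\ep)^2a_n=\bigl(A(n+\ep)(n+\ep-1)+\lambda\bigr)a_{n-1}-B(n+\ep-1)^2a_{n-2}.
\end{equation}
In \eqref{eq:rec} with $\nu=1+\ep$ the last term is $O(\ep^2)$, whereas $\gamma(\ep)$ has a double pole. Induction on $n$ gives
\begin{equation}\label{eq:shift}
\gamma(n+\ep)=\gamma(\ep)\bigl(a_n(\ep)+O(\ep^4)\bigr),\qquad n\ge0 .
\end{equation}

\subsection{The periods}\label{S:periods}
We use the coordinate $s:=1/(B\rho)$ at $\rho=\infty$ and put
\[
I(s,\ep):=\sum_{n\ge0}a_n(\ep)^2s^{n+\ep}=\sum_{j=0}^3I_j(s)\,\ep^j\mod\ep^4 .
\]

\begin{proposition}\label{P:periods}
The functions $I_0,\ldots,I_3$ form a basis of the complex span of the periods of $s\Omega$ on $Y_\rho$ near $s=0$. A nonzero constant multiple of
\[
\Res_{\ep=0}\ \gamma(\ep)^2I(s,\ep)
\]
is the period over an integral cycle.
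\end{proposition}

\begin{proof}
Let $\rho>\beta/e$ be real, that is, $0<s<\beta^{-2}$. For $v\in[\beta,\rho e]$ we have $v/\rho\in(0,e]$. Over $v$ we take the product of two circles: the cycle of the first factor which vanishes at $v=\beta$, and a cycle of the second factor which vanishes at $v/\rho=e$. These tori sweep out a $3$-sphere in $Z_\rho$ which avoids the fibres over $0$ and $\infty$. It maps to an integral cycle of $Y_\rho$.

The period of $\omega$ over the second circle is a nonzero solution of $\mcl$ which is holomorphic at $e$. By \eqref{eq:inv} and $B/e=\beta$, it is a constant multiple of $u^{-1}\psi(B/u)$, where $u=v/\rho$. Up to a nonzero constant, the period of $s\Omega$ over our cycle is therefore
\[
\Pi(s)=\frac1s\int_\beta^{1/(s\beta)}\psi(v)\,\psi\Bigl(\frac1{sv}\Bigr)\frac{dv}v .
\]
The substitution $v'=1/(sv)$ gives
\[
\int_0^{\beta^{-2}}\Pi(s)\,s^{-\nu-1}ds=\gamma(\nu)^2,\qquad\re\nu<0 .
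\]
The Gauss-Manin connection is regular singular. So near $0$ the function $\Pi$ is a convergent sum of terms $c\,s^\mu(\log s)^k$. Such a term contributes the principal part $-c\,k!\,(\nu-\mu)^{-k-1}$ to the Mellin transform. Together with \eqref{eq:shift} this shows
\[
\Pi(s)=-\sum_{n\ge0}\Res_{\nu=n}\gamma(\nu)^2s^\nu=-\Res_{\ep=0}\gamma(\ep)^2I(s,\ep).
\]
The monodromy around $s=0$ multiplies $I$ by $\exp(2\pi i\ep)$, and $\gamma^2$ has a pole of order exactly four. So the continuations of $\Pi$ span the same space as $I_0,\ldots,I_3$. These are linearly independent, and $b_3(Y_\rho)=4$ by proposition \ref{P:hodge}.
\end{proof}

The normal form \eqref{eq:J} of our family is $J=I/I_0$, with $q=\exp(I_1/I_0)=s+O(s^2)$.

\begin{lemma}\label{L:yuk}
For this normal form, $1+(q\frac d{dq})^2G_2=1+k_1q+k_2q^2+O(q^3)$ with
\[
k_1=29-25\eta,\qquad k_2=6425\eta-2954 .
\]
The number $k_2/k_1^2$ is irrational.
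\end{lemma}

\begin{proof}
From \eqref{eq:ABl} and \eqref{eq:an} we get, modulo $\ep^3$,
\begin{align*}
a_1&=5\eta+(2+5\eta)\ep-2\ep^2,\\
a_2&=(35-25\eta)+\tfrac12(99-35\eta)\ep+\tfrac12(18-45\eta)\ep^2 .
\end{align*}
Write $a_n^2=\sum_jc_{nj}\ep^j$. Then
\begin{gather*}
c_{10}=25-25\eta,\qquad c_{11}=50-30\eta,\qquad c_{12}=29-25\eta,\\
4c_{22}=18046-20755\eta .
\end{gather*}
The functions $\log q$ and $G_2$ are the coefficients of $\ep$ and $\ep^2$ in
\[
\log I=\ep\log s+a_1^2s+\bigl(a_2^2-\tfrac12a_1^4\bigr)s^2+O(s^3).
\]
Hence $s=q-c_{11}q^2+O(q^3)$ and
\[
G_2=c_{12}\,q+\bigl(c_{22}-c_{10}c_{12}-\tfrac12c_{11}^2-c_{11}c_{12}\bigr)q^2+O(q^3).
\]
The three subtracted terms are $1350-1975\eta$, $1700-1950\eta$ and $2200-2870\eta$. So $k_1=c_{12}$ and
\[
k_2=18046-20755\eta-4(5250-6795\eta)=6425\eta-2954 .
\]
Finally $k_1^2=1466-2075\eta$, and the vectors $(-2954,6425)$ and $(1466,-2075)$ are not proportional.
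\end{proof}

\subsection{Proof of theorem \ref{T:main}}\label{S:proof}
Let $Y=Y_{\rho_0}$ for any $\rho_0\in U$, and let $L$ be ample on $Y$. By proposition \ref{P:hodge} the class of $L$ extends over $U$. It is ample over a Zariski open subset. We obtain a rational map from $U$ to $M$, hence a morphism
\[
\phi:\pp^1\longrightarrow\overline M .
\]
By proposition \ref{P:periods} it is not constant, so it is surjective.

We first locate the large complex structure limits. The condition $N^3\neq0$ is unaffected by finite base change, so it can be tested on $\pp^1$. It holds at $\rho=\infty$ by proposition \ref{P:periods}. As the monodromy there is infinite, $\phi(\infty)$ is a boundary point. This proves (1). Exchanging the two factors identifies $Z_\rho$ with $Z_{1/\rho}$, compatibly with $G$. So proposition \ref{P:periods} also describes the periods at $\rho=0$, after rescaling $\Omega$.

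Now let $\rho_1\in\mc^*\setminus U$. Blow up the $26$ nodes over $0$ and $\infty$ in the family $Z_\rho$ near $\rho_1$. The resulting fibres are smooth for $\rho\ne\rho_1$, and the fibre over $\rho_1$ has only ordinary double points. By the Picard-Lefschetz formula its local monodromy $T$ satisfies $(T-1)^2=0$. The periods of $Y_\rho$ are spanned by the continuations of $\Pi$, which are periods of this family. So $N^2=0$ at $\rho_1$. Thus every large complex structure limit $p$ is $\phi(0)$ or $\phi(\infty)$.

Let $m$ be the ramification index of $\phi$ at such a point. The canonical coordinate at $p$ pulls back to a constant multiple of $q^m$. So the series of lemma \ref{L:yuk} is a power series in $q^m$. Since $k_1\ne0$, we have $m=1$, and this series is $K_p$. By lemma \ref{L:gamma},
\[
\gamma(\ep)^2=25\,\ep^{-4}\exp\Bigl(-\tfrac{14}5\zeta(2)\ep^2-\bigl(4\zeta(3)-\tfrac25\delta\bigr)\ep^3+O(\ep^4)\Bigr).
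\]
Comparing proposition \ref{P:periods} with \eqref{eq:real} gives $\xi_p=-4\zeta(3)+\frac25\delta$. Here $0<\frac25\delta<0.06<0.05\,\zeta(3)$. This proves (2).

The ratio $k_2/k_1^2$ does not change when $q$ is rescaled. It is irrational, whereas $K_X\in\mq[[q]]$. So there is no mirror.

A twisted mirror $X$ would have $\chi(X)=2(1-11)=-20$. By (2) its degree would satisfy
\[
3.95<\frac{20}{\kappa}<4,\qquad\text{hence}\qquad 5<\kappa<5.07 .
\]
This is impossible for an integer, and (3) follows. \qed

\subsection{Applications}
At a large complex structure limit $p$ the variation $H^3(Y_\rho)$ has unipotent monodromy and Hodge numbers $(1,1,1,1)$. Its graded limit is generated by $F^3$ under $N$. So \cite[section 3.3]{Re} attaches to it a four-dimensional germ $\mathcal M_p$ of a Frobenius manifold with logarithmic poles.

\begin{corollary}\label{C:frob}
None of the germs $\mathcal M_p$ is isomorphic to the logarithmic Frobenius manifold given by the quantum cohomology of a smooth projective variety at its large radius limit \cite[section 2]{Re}.
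\end{corollary}

\begin{proof}
The Euler field $E$ of $\mathcal M_p$ vanishes at the base point as a logarithmic vector field, and $\nabla E$ has the simple eigenvalues $1,0,-1,-2$. A variety $X$ with isomorphic quantum cohomology is therefore a threefold with $b_2=1$ and rationally trivial $c_1$.

The curve $E=0$ carries a unique flat logarithmic vector field of the form $T=q\,\partial_q$, where $q$ is a local coordinate. This determines $q$ up to a factor. The function $g(T\circ T,T)$ on the curve is a constant multiple of $K_p$ on one side and of $K_X$ on the other. So $X$ would be a mirror of $Y$.
\end{proof}

\begin{corollary}\label{C:gal}
Let $\sigma$ be an automorphism of $\mc$ with $\sigma(\sqrt5)=-\sqrt5$. Then $Y$ and $Y^\sigma$ lie in different connected components of the moduli space, for any choice of polarizations.
\end{corollary}

\begin{proof}
The Picard-Fuchs operator is defined by algebraic de Rham cohomology, so the conjugate family has the conjugate operator and the conjugate series $I$. As in section \ref{S:proof}, $Y^\sigma$ has a large complex structure limit with the invariant $\sigma(k_2/k_1^2)$. By lemma \ref{L:yuk} this differs from $k_2/k_1^2$, which is the invariant of every large complex structure limit of $Y$.
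\end{proof}

\end{document}
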